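\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\whp}{\textbf{whp}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title[Diameter and mixing time in the percolated hypercube]{A short proof for the
diameter and the mixing time of the giant component in the percolated hypercube}
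\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L_1$ be the giant component left by bond percolation with parameter $c/d$ on the
$d$-dimensional hypercube, where $c>1$ is a constant. Anastos, Diskin, Lichev and
Zhukovskii proved that $L_1$ typically has diameter $\Theta(d)$ and that the lazy random
walk on it mixes in $\Theta(d^2)$ steps. We give a short proof of both statements.

The two upper bounds are derived from one isoperimetric inequality for connected subsets
of $L_1$, which gains a factor of $\log d$ over the known bound at intermediate sizes.
The argument needs neither a large deviation estimate for the order of $L_1$ nor a second
moment computation over long paths.
\end{abstract}

\maketitle

\section{Introduction}

Write $Q^d$ for the graph on $\{0,1\}^d$ whose edges are the pairs at Hamming distance
one, and set $n=2^d$. Keeping each edge with probability $p$, independently of the others,
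produces the percolated hypercube $Q^d_p$.

The component structure of this random graph changes abruptly at $p=1/d$. Let $p=c/d$ with
$c$ constant. For $c<1$ all components are typically small, as noted by Erd\H{o}s and
Spencer~\cite{ES79}. For $c>1$, Ajtai, Koml\'os and Szemer\'edi~\cite{AKS82} found a giant
component $L_1$ of order $\Omega(n)$, and Bollob\'as, Kohayakawa and
\L{}uczak~\cite{BKL92} proved that no other component has more than $O(d)$ vertices. The
same picture holds in $G(n,c/n)$, whose giant has diameter $\Theta(\log n)$
\cite{CL01,RW10} and mixing time $\Theta((\log n)^2)$ \cite{BKW14,FR08}.

The corresponding questions for the hypercube were raised by Bollob\'as, Kohayakawa and
\L{}uczak~\cite{BKL94} for the diameter, and by Benjamini and Mossel~\cite{BM03} for the
mixing time. The first polynomial bounds, $O(d^3)$ and $O(d^{11})$ respectively, are due to
Erde, Kang and Krivelevich~\cite{EKK23}. Together with Diskin~\cite{DEKK24}, they later came
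within a factor of $(\log d)^2$ of the truth in both problems. The exact orders were then
found by Anastos, Diskin, Lichev and Zhukovskii.

\begin{theorem}[{\cite[Theorem 1]{ADLZ25}}]\label{th:main}
Let $c>1$ be a constant, let $p=c/d$, and let $L_1$ be the largest component of $Q^d_p$.
Then \whp\footnote{With probability $1-o(1)$ as $d\to\infty$.}
\begin{enumerate}[label=\upshape(\alph*)]
\item $L_1$ has diameter $\Theta_c(d)$;
\item the lazy simple random walk on $L_1$ has mixing time $\Theta_c(d^2)$.
\end{enumerate}
\end{theorem}

The proof of (b) in~\cite{ADLZ25} goes through a sharp lower-tail estimate for the order
of $L_1$ and also uses the expansion theorem of~\cite{DEKK24}. The proof of (a) needs, in
addition, a second moment computation over a special family of paths between antipodal
vertices, followed by two rounds of amplification. We know of no other proof: the lecture
notes~\cite{K26} present a polynomial bound on the diameter, and the results
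of~\cite{DKKM26} for more general host graphs do not reach the order $d$ on the cube.

Here we prove Theorem~\ref{th:main} without any of these ingredients. Both upper bounds
come from the next inequality, in which $\partial S$ is the set of edges of $Q^d_p$ leaving
$S$ and $\vol(S)$ is the sum of the degrees in $Q^d_p$ of the vertices of $S$.

\begin{theorem}\label{th:expansion}
Let $c>1$ be a constant and let $p=c/d$. There are constants $K\ge 1$ and $\eps>0$ such that
\whp{} every set $S\subseteq V(L_1)$ which is connected in $L_1$ and has $|S|\ge Kd$ and
$\vol(S)\le \vol(L_1)/2$ satisfies
\[
|\partial S|\ \ge\ \frac{\eps}{d}\,\vol(S)\log\frac{\e n}{|S|}.
\]
\end{theorem}

This has the form of Harper's inequality for $Q^d$, scaled by $p$. It is obtained
in~\cite[Corollary~6.3]{ADLZ25} for $|S|\le n^{\gamma}$ and for $|S|\ge n^{1-\gamma}$, with
$\gamma$ a small constant, while between these sizes the bound there is weaker by a factor
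of $\log d$. Removing this factor is what makes the diameter easy. Theorem~\ref{th:expansion}
also implies the expansion theorem of~\cite{ADLZ25}; see Remark~\ref{rem:cheeger}. The large
deviation theorem of that paper is neither used nor reproved.

Apart from textbook inequalities, we quote two results: the description of the component
sizes in~\cite{AKS82,BKL92}, and the general bound of Fountoulakis and Reed~\cite{FR07} on
mixing times in terms of conductance.

Several ideas are borrowed. Sprinkling between large components that come within distance
two of every vertex is the method of~\cite{AKS82,BKL92}. Combining it with thinning to
prove expansion is taken from~\cite{ADLZ25}. The thinning inequality itself goes back
to~\cite{ACCFR83}, and the combination was recently applied to infinite transitive graphs
in~\cite{DLRSV26}. Lemma~\ref{l:stability} is a deterministic version of the stability
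principle of~\cite[Lemma~5.6]{ADLZ25}, and first moment bounds such as
Lemma~\ref{l:first} appear in~\cite{DEKK24,FR08}. Our anchored vertices are a finite
analogue of the anchored expansion of Benjamini, Lyons and Schramm~\cite{BLS99}; see
also~\cite{CP04}. Bounding the diameter by first treating the giant of an earlier round of
exposure is also the plan in~\cite{DKKM26}, and the lower bounds come from long bare paths
as in~\cite{EKK23}. The new points are the use of anchored vertices in place of large
deviation estimates, and the way large balls are joined in Section~\ref{s:diameter}.

\medskip
\noindent\textbf{Organisation.} Section~\ref{s:outline} sketches the argument and
Section~\ref{s:prelim} gathers the tools. Theorem~\ref{th:expansion} is proved in
Section~\ref{s:expansion}. Parts (b) and (a) of Theorem~\ref{th:main} are deduced in
Sections~\ref{s:mixing} and~\ref{s:diameter}, respectively.

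\section{Outline of the proofs}\label{s:outline}

We couple three random graphs $H\subseteq G^-\subseteq G$, where $G=Q^d_p$ and the other two
are slightly sparser. Call a component big if it has at least $d^2$ vertices. There are few
ways to split the big components of $H$ into two families. A union bound therefore shows
that, with very high probability, the extra edges of $G^-$ join the two sides of every split
for which $Q^d$ offers many short connecting paths.

Suppose now that a set $S$ has only $b$ boundary edges in $G$. With probability
$\e^{-O(b)}$, none of them lies in $G^-$, and then $S$ gives a split that is not joined. To
reach a contradiction we must know that this split has many short connecting paths, although
we have conditioned on an event of tiny probability. This is where~\cite{ADLZ25} needs large
deviation estimates. We show instead that a \emph{typical} $H$ keeps the necessary
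properties after the deletion of \emph{any} $b$ edges.

Call a vertex anchored if every small connected set containing it has boundary in $H$
proportional to its size. Directly from this definition, deleting $b$ edges leaves only
$O(b)$ anchored vertices outside the big components. A vertex is anchored with probability
bounded away from zero, and it follows that \whp{} every vertex has $\Omega(d^2)$ anchored
vertices at Hamming distance two. Harper's inequality then supplies the short paths. This
works for all sizes of $S$ at once and gives Theorem~\ref{th:expansion}.

The mixing time follows by summing the conductance bound over dyadic scales. For the
diameter, Theorem~\ref{th:expansion} shows that balls in the giant of $G^-$ grow
exponentially until they have $n^{1-\gamma}$ vertices, for any fixed $\gamma>0$. By
concentration of measure, two sets of this size contain $\sqrt n$ well-separated pairs of
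points at Hamming distance at most $\rho d$, where $\rho\to0$ as $\gamma\to 0$. The extra
edges of $G$ contain a geodesic between such a pair with probability at least $n^{-1/4}$, so
one of the pairs is joined.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
Put $V=\{0,1\}^d$ and write $\dist$ for the Hamming distance. The \emph{direction} of an edge
is the coordinate in which its ends differ. We identify spanning subgraphs of $Q^d$ with
their edge sets, and components with their vertex sets. For such a subgraph $\Gamma$ and
$S\subseteq V$, let $\partial_\Gamma S$ be the set of edges of $\Gamma$ with exactly one end in
$S$, and let $\vol_\Gamma(S)=\sum_{v\in S}\deg_\Gamma(v)$. The subscript is omitted for
$G=Q^d_p$. We call $S$ \emph{$\Gamma$-connected} if $\Gamma[S]$ is connected. Throughout, $d$
is large enough in terms of all constants, and $\log$ is the natural logarithm.

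For $0<k\le n$, define
\[
m(k)=\frac kd\log\frac{\e n}{k}.
\]
This function is increasing. For $1\le k\le n$ and $0<\nu\le1$ it satisfies
\begin{equation}\label{eq:m}
\tfrac13\min\{k,\sqrt n\}\le m(k)\le\min\{k,n/d\}
\qquad\text{and}\qquad m(\nu k)\ge\nu\, m(k).
\end{equation}

\subsection{Concentration inequalities}
A binomial random variable $X$ satisfies $\EE[z^X]\le \e^{(z-1)\EE X}$ for all $z>0$, as well
as Chernoff's bound $\PP(X\le\EE X/2)\le\e^{-\EE X/8}$. We also need Janson's inequality.

\begin{lemma}[{\cite[Theorem 2.14]{JLR00}}]\label{l:janson}
Let $\cF$ be a non-empty family of non-empty sets of edges of $Q^d$, and let $q\in(0,1)$. Put
$\mu=\sum_{P\in\cF}q^{|P|}$ and $\Delta=\sum q^{|P\cup P'|}$, where the second sum runs over
all $(P,P')\in\cF^2$ with $P\cap P'\ne\varnothing$, including $P=P'$. Then $Q^d_q$ contains no
member of $\cF$ with probability at most $\exp(-\mu^2/(2\Delta))$.
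\end{lemma}

The next lemma is the usual concentration of measure on the cube.

\begin{lemma}\label{l:close}
If $X,Y\subseteq V$ and $|X|,|Y|\ge a>0$, then $\dist(X,Y)\le\sqrt{2d\log(n/a)}$.
\end{lemma}
\begin{proof}
Let $v\in V$ be uniformly random and let $f=\dist(v,X)$. Changing one coordinate of $v$
changes $f$ by at most one, so McDiarmid's inequality~\cite{McD89} gives
$\PP(f\le\EE f-t)\le\e^{-2t^2/d}$ for $t\ge0$. Taking $t=\EE f$ yields
$\EE f\le\sqrt{(d/2)\log(n/a)}$. The same holds for $Y$, and
$\dist(X,Y)\le\dist(v,X)+\dist(v,Y)$.
\end{proof}

\subsection{Auxiliary graph-theoretic results}
For real $0<t\le N$, a set with at most $N$ elements has at most $(\e N/t)^t$ subsets of size
at most $t$. In particular, if $\rho>0$ is a small enough constant, then
\begin{equation}\label{eq:ball}
\text{every Hamming ball of radius $3\rho d$ has at most $n^{1/4}$ vertices.}
\end{equation}

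\begin{lemma}[{\cite[Lemma 2]{BFM98}}]\label{l:trees}
Each vertex of $Q^d$ lies in at most $(\e d)^{k-1}$ subtrees of $Q^d$ with $k$ vertices.
\end{lemma}

\begin{lemma}[Harper~\cite{H64}]\label{l:harper}
Every non-empty $U\subseteq V$ satisfies $|\partial_{Q^d}U|\ge|U|\log_2(n/|U|)$.
\end{lemma}

Call a path in $Q^d$ \emph{short} if its length $\ell$ lies between $1$ and $5$, and give it
\emph{weight} $d^{-\ell}$. For disjoint $X,Y\subseteq V$, let $w(X,Y)$ be the total weight of
the short paths with one end in $X$ and the other in $Y$. The short paths ending at a given
vertex have total weight at most $5$. Harper's inequality passes to $w$ as follows.

\begin{lemma}\label{l:paths}
Fix $\eta\in(0,1]$. Let $X,Y\subseteq V$ be disjoint sets with $|X|,|Y|\ge a>0$, and suppose
that every vertex of $Q^d$ is at distance exactly two from at least $\eta d^2$ vertices of
$X\cup Y$. Then $w(X,Y)\ge\eta^2m(a)/160$.
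\end{lemma}
\begin{proof}
Let $U$ consist of $X$ and of the vertices outside $X\cup Y$ that are at distance two from at
least $\eta d^2/2$ vertices of $X$. Then $Y\subseteq V\setminus U$, and every vertex outside
$U\cup Y$ is at distance two from at least $\eta d^2/2$ vertices of $Y$. The smaller of $U$ and
$V\setminus U$ has size $s\in[a,n/2]$, so Lemma~\ref{l:harper} gives
\[
|\partial_{Q^d}U|\ge s\log_2(n/s)\ge d\,m(s)/2\ge d\,m(a)/2.
\]

Take an edge $uv$ with $u\in U$ and $v\notin U$. If $u\notin X$, extend it at $u$ by two edges
to a vertex of $X$. Then, if $v\notin Y$, extend it at $v$ by two edges to a vertex of $Y$. We
require that no direction be used twice, so the result is a short path from $X$ to $Y$. At most
three directions are forbidden in an extension, and each rules out at most $d$ endpoints. Hence
each extension can be made in at least $\eta d^2/2-3d\ge\eta d^2/4$ ways, and it divides the
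weight by $d^2$. The paths obtained from $uv$ thus have total weight at least $\eta^2/(16d)$.
Each path is obtained from at most five edges, and the bound follows.
\end{proof}

\subsection{Auxiliary results on percolation}

\begin{thm}[\cite{AKS82,BKL92}]\label{th:giant}
For constant $c>1$, \whp{} the largest component of $Q^d_{c/d}$ has $\Omega_c(n)$ vertices and
all other components have $O_c(d)$ vertices.
\end{thm}

\begin{lemma}\label{l:sprinkle}
For every $\delta\in(0,1)$ there is $\beta>0$ such that, for all disjoint $X,Y\subseteq V$, the
probability that $Q^d_{\delta/d}$ has no path from $X$ to $Y$ is at most $\e^{-\beta w(X,Y)}$.
\end{lemma}
\begin{proof}
We may assume $w(X,Y)>0$. Apply Lemma~\ref{l:janson} with $q=\delta/d$ to the short paths from
$X$ to $Y$, so that $\mu\ge\delta^5w(X,Y)$. Fix such a path $P$ and $j\in\{0,\dots,4\}$. A short
path that shares an edge with $P$ and has exactly $j$ edges outside $P$ can be built from the
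shared edge by adding at most four edges, one at a time, at either end. There are at most $d$
choices for an edge outside $P$, and at most two for an edge of $P$. So there are at most
$C_0d^j$ such paths, for an absolute constant $C_0$. Therefore
$\Delta\le\mu\sum_{j=0}^4C_0(dq)^j\le5C_0\mu$, and we may take $\beta=\delta^5/(10C_0)$.
\end{proof}

\section{Expansion}\label{s:expansion}

From now on $c>1$ is fixed, $p=c/d$, and all constants depend only on $c$. Since
$c\e^{1-c}<1$, we can fix $\delta\in(0,1/4)$ so small that
\begin{equation}\label{eq:delta}
\e c\cdot\delta^{-\delta}\exp\big(-(1-\delta)(1-2\delta)(c-2\delta)\big)\le\e^{-\delta}.
\end{equation}
This forces $c_0:=(1-\delta)(c-2\delta)>1$. Let $I=\{1,\dots,\lfloor\delta d\rfloor\}$. Give the
edges $e$ of $Q^d$ independent labels $\xi_e$, uniform on $[0,1]$, and define
$H\subseteq G^-\subseteq G$ by
\begin{gather*}
G=\{e:\xi_e\le c/d\},\qquad G^-=\{e:\xi_e\le(c-\delta)/d\},\\
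H=\{e:\xi_e\le(c-2\delta)/d\text{ and the direction of $e$ is not in $I$}\}.
\end{gather*}
Then $G$ is distributed as $Q^d_p$, and $L_1$ denotes its largest component. We use the
coupling in two ways.
\begin{itemize}
\item \emph{Sprinkling.} Given $H$, the graph $G^-$ stochastically dominates $Q^d_{\delta/d}$.
Given $G^-$, so does $G$.
\item \emph{Thinning.} Given $G$, the labels are independent, and each edge of $G$ lies outside
$G^-$ with probability $\delta/c$.
\end{itemize}

\subsection{\texorpdfstring{Typical properties of $H$ and $G$}{Typical properties of H and G}}

\begin{lemma}\label{l:first}
The following statements hold.
\begin{enumerate}[label=\upshape(\alph*)]
\item Let $x\in V$ and $1\le k\le d^5$. With probability at least $1-\e^{-\delta k}$, every
$G$-connected set $T\ni x$ of size $k$ has $|\partial_HT|\ge\delta k$.
\item \textbf{Whp}, every $G$-connected set $T$ with $d/\delta\le|T|\le d^5$ has
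$|\partial_HT|\ge\delta|T|$.
\item \textbf{Whp}, every $G$-connected set $T$ has $\vol(T)\le10c\max\{|T|,d\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{l:trees}, the expected number of $k$-vertex trees in $G$ containing $x$ is at most
$(\e c)^k$. Fix a $k$-vertex tree in $Q^d$, with vertex set $T$, and condition on its presence
in $G$.

If $k\le d^5$, then by Lemma~\ref{l:harper} at least $k(d-\log_2k-|I|)\ge(1-2\delta)dk$ edges of
$Q^d$ leave $T$ in directions outside $I$. So $X=|\partial_HT|$ is binomial with mean at least
$(1-2\delta)(c-2\delta)k$, and
\[
\PP(X<\delta k)\le\delta^{-\delta k}\,\EE[\delta^X]\le\delta^{-\delta k}\e^{-(1-\delta)\EE X}.
\]
Multiplying by $(\e c)^k$ and using~\eqref{eq:delta} proves (a). Part (b) follows because
$n\sum_{k\ge d/\delta}\e^{-\delta k}=O(2^d\e^{-d})=o(1)$.

For (c), let $k$ be arbitrary and put $k'=\max\{k,d\}$. The number $X'$ of edges of $G$ that
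meet $T$ and are not in the tree is binomial with mean at most $ck$. Hence
$\PP(X'\ge4ck')\le\e^{-4ck'}\EE[\e^{X'}]\le\e^{-2ck'}$. Since $\e c\le\e^c$, the probability that
$X'\ge4ck'$ for some tree in $G$ is at most $n\sum_{k\ge1}\e^{-c\max\{k,d\}}=o(1)$. Otherwise,
$\vol(T)\le2k+2X'\le10ck'$ for every $G$-connected $T$.
\end{proof}

Let $y>0$ be the survival probability of a Galton--Watson process with offspring distribution
Poisson$(c_0)$. Fix an integer $M\ge1/\delta$ with $\sum_{k>M}\e^{-\delta k}\le y/3$. Call a
vertex $x$ \emph{anchored} if
\[
|T|\le M\,|\partial_HT|\qquad\text{for every $H$-connected set $T\ni x$ with $|T|<d^2$.}
\]

\begin{lemma}\label{l:anchored}
\textbf{Whp}, every vertex of $Q^d$ is at distance exactly two from at least $y\delta^2d^2/12$
anchored vertices.
\end{lemma}
\begin{proof}
Explore the component of $x$ in $H$. Until more than $M$ vertices have been found, the
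exploration dominates a Galton--Watson process with offspring distribution
$\mathrm{Bin}(d-|I|-M,(c-2\delta)/d)$, and this distribution tends to Poisson$(c_0)$. So the
component has more than $M$ vertices with probability at least $y-o(1)$. In that case every set
$T\ni x$ with $|T|\le M$ has $|\partial_HT|\ge1$, which is the required inequality. By
Lemma~\ref{l:first}(a), the inequality fails for some $T$ with $M<|T|<d^2$ with probability at
most $y/3$. Hence $x$ is anchored with probability at least $y/2$.

Since $H$ has no edges with directions in $I$, whether $x$ is anchored depends only on the labels
inside the subcube of vertices that agree with $x$ on $I$. Given $v\in V$, the
$\binom{|I|}{2}\ge\delta^2d^2/3$ vertices obtained from $v$ by flipping two coordinates in $I$
lie in different such subcubes, so they are anchored independently. By Chernoff's bound, fewer
than $y\delta^2d^2/12$ of them are anchored with probability $\e^{-\Omega(d^2)}=o(1/n)$. Take a
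union bound over $v$.
\end{proof}

Let $\cT$ be the event that the conclusions of Lemma~\ref{l:first}(b) and (c) hold, that
$|L_1|\ge\eta n$, and that every vertex is at distance exactly two from at least $\eta d^2$
anchored vertices. By the last two lemmas and Theorem~\ref{th:giant}, we can fix
$\eta\in(0,1]$ so that $\PP(\cT)=1-o(1)$.

\subsection{Sets with few boundary edges}
The two lemmas in this subsection are deterministic consequences of $\cT$. Call a component of a
graph \emph{big} if it has at least $d^2$ vertices. For $W\subseteq V$, let $W^*$ be the union of
the big components of $H[W]$. We first show that $W^*$ is a sizeable part of $W$ unless $W$ has a
large boundary.

\begin{lemma}\label{l:stability}
Suppose that $\cT$ holds, and put $C=100c^2/\delta$.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $W$ is $G$-connected and $|W|\ge d/\delta$, then $\delta|W|\le10c|W^*|+|\partial W|$.
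\item If $W$ is a proper subset of $L_1$, then $\vol(W)\le C\big(|W^*|+d\,|\partial W|\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Partition $W$ into the components of $H[W]$ that are not big and the single vertices of
$W^*$. An edge of $H$ leaving a part of the first kind leaves $W$. Applying
Lemma~\ref{l:first}(c) to the big components of $H[W]$, we get
\begin{equation}\label{eq:parts}
\sum_{\text{parts }T}|\partial_HT|\le|\partial W|+\vol(W^*)\le|\partial W|+10c|W^*|.
\end{equation}
Merging parts cannot increase the sum on the left. Call a part \emph{light} if it has fewer than
$d/\delta$ vertices, and \emph{heavy} otherwise. As long as two light parts are joined by an edge
of $G$, merge them. When this stops, all parts still have fewer than $d^2$ vertices. Since $W$ is
$G$-connected and $|W|\ge d/\delta$, each remaining light part has an edge of $G$ to a heavy part;
merge it into one such part. A heavy part absorbs at most $d^3$ light ones. The final parts are
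therefore $G$-connected, with sizes between $d/\delta$ and $d^2+d^4/\delta\le d^5$. By
Lemma~\ref{l:first}(b), the sum in~\eqref{eq:parts} is at least $\delta|W|$.

(b) Both sides are additive over the components of $G[W]$, so we may assume that $W$ is
non-empty and $G$-connected. Then $|\partial W|\ge1$, as $L_1$ is connected. If $|W|<d/\delta$,
Lemma~\ref{l:first}(c) gives $\vol(W)\le10cd/\delta\le Cd$. Otherwise it gives
$\vol(W)\le10c|W|$, and we apply (a).
\end{proof}

Define the constants
\[
\nu=\frac{\eta}{4C},\qquad\alpha=\frac{\eta^2\nu}{320},\qquad
\eps_0=\min\Big\{\frac{\alpha}{10M},\ \frac{\alpha\beta}{4\log(c/\delta)}\Big\},
\]
where $\beta$ is given by Lemma~\ref{l:sprinkle}. Note that $\eps_0\le\nu\le\delta/(20c)$. A
\emph{bottleneck} is a $G$-connected set $S\subseteq L_1$ with
\[
|S|\ge d/\delta,\qquad\vol(S)\le\vol(L_1)/2\qquad\text{and}\qquad|\partial S|\le\eps_0\,m(|S|).
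\]
Whether a set is a bottleneck depends on $G$ alone.

\begin{lemma}\label{l:bottleneck}
Suppose that $\cT$ holds and that $S$ is a bottleneck of size $k$. Then $A=S^*$ and
$B=(V\setminus S)^*$ satisfy $w(A,B)\ge\alpha\,m(k)$.
\end{lemma}
\begin{proof}
Put $b=|\partial S|$. By~\eqref{eq:m}, we have $b\le\eps_0k$ and $db\le\eps_0n$.
Lemma~\ref{l:stability}(a) gives
\[
|A|\ge(\delta-\eps_0)k/(10c)\ge\nu k.
\]
The set $W=L_1\setminus S$ has $\partial W=\partial S$, $W^*\subseteq B$ and
$\vol(W)\ge\vol(L_1)/2\ge\eta n/2$. So Lemma~\ref{l:stability}(b) gives
\[
|B|\ge\eta n/(2C)-\eps_0n\ge\nu n\ge\nu k.
\]

Let $Z$ be the set of anchored vertices outside $A\cup B$. Each vertex of $Z$ lies in a component
$T$ of $H[S]$ or of $H[V\setminus S]$ with $|T|<d^2$. For this component,
$|T|\le M|\partial_HT|$ and $\partial_HT\subseteq\partial S$. An edge of $\partial S$ leaves at most
two such components, so $|Z|\le2Mb$.

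The disjoint sets $A$ and $B\cup Z$ cover all anchored vertices, so Lemma~\ref{l:paths} applies to
them with $a=\nu k$. Discarding the paths that end in $Z$ and using~\eqref{eq:m}, we obtain
\[
w(A,B)\ge w(A,B\cup Z)-5|Z|\ge\frac{\eta^2\nu}{160}\,m(k)-10M\eps_0\,m(k)\ge\alpha\,m(k).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:expansion}}
Say that a pair $(\Gamma,\Gamma')$ of spanning subgraphs of $Q^d$ is \emph{$k$-separated} if the
big components of $\Gamma$ can be split into two families, with unions $A$ and $B$, so that
\[
|A|\le k,\qquad w(A,B)\ge\alpha\,m(k),\qquad\text{and $\Gamma'$ has no path from $A$ to $B$.}
\]
For $1\le k\le n$, let $\cE_k$ be the event that $(H,G^-)$ is $k$-separated. We bound its
probability from above by sprinkling and from below by thinning.

Condition on $H$. It has at most $n/d^2$ big components, and $A$ consists of at most $k/d^2$ of
them. So there are at most $(\e n/k)^{k/d^2}=\e^{m(k)/d}$ splits to consider. By
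Lemma~\ref{l:sprinkle} and a union bound,
\begin{equation}\label{eq:upper}
\PP(\cE_k)\le\e^{m(k)/d-\alpha\beta m(k)}\le\e^{-\alpha\beta m(k)/2}.
\end{equation}

Whenever $G$ has a bottleneck, let $S$ be the first one in some fixed ordering of the subsets of
$V$. Let $\cB_k$ be the event that $S$ exists and has size $k$. Condition on a value of $G$ for
which $\cB_k$ holds; this fixes $S$ and $F=\partial S$. Let $\cE_k'$ be the event that
$(H\setminus F,G^-\setminus F)$ is $k$-separated. The components of $H\setminus F$ are those of
$H[S]$ and $H[V\setminus S]$, and no edge of $G^-\setminus F$ leaves $S$. Hence $\cT$ implies
$\cE_k'$, by Lemma~\ref{l:bottleneck}.

Given $G$, the event $\cE_k'$ depends only on the labels outside $F$. It is thus conditionally
independent of the event $\{F\cap G^-=\varnothing\}$, whose conditional probability is
$(\delta/c)^{|F|}\ge\e^{-\alpha\beta m(k)/4}$. If both events occur, then
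$(H\setminus F,G^-\setminus F)=(H,G^-)$, and so $\cE_k$ occurs. Therefore, on $\cB_k$,
\[
\PP(\cE_k\mid G)\ge\e^{-\alpha\beta m(k)/4}\,\PP(\cE_k'\mid G)
\ge\e^{-\alpha\beta m(k)/4}\,\PP(\cT\mid G).
\]
Averaging over $G$ and using~\eqref{eq:upper} gives
$\PP(\cB_k\cap\cT)\le\e^{-\alpha\beta m(k)/4}$. By~\eqref{eq:m}, the probability that $G$ has a
bottleneck is at most
\[
\PP(\cT^c)+\sum_{d/\delta\le k\le n}\exp\Big(-\frac{\alpha\beta}{12}\min\{k,\sqrt n\}\Big)=o(1).
\]
By Lemma~\ref{l:first}(c), \whp{} $|S|\ge\vol(S)/(10c)$ for all $G$-connected sets $S$ with
$|S|\ge d$. So the theorem holds with $K=1/\delta$ and $\eps=\eps_0/(10c)$.\qed

\begin{remark}\label{rem:cheeger}
\textbf{Whp}, every $S\subseteq L_1$ with $\vol(S)\le\vol(L_1)/2$, connected or not, has
$|\partial S|=\Omega(\vol(S)/d)$. Indeed, Theorem~\ref{th:expansion} covers the components of
$G[S]$ with at least $Kd$ vertices. Each of the others has volume $O(d)$ by
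Lemma~\ref{l:first}(c), and has at least one boundary edge. This implies both parts
of~\cite[Theorem~3]{ADLZ25}.
\end{remark}

\section{Mixing time}\label{s:mixing}

\subsection{A long pendant path}
Both lower bounds in Theorem~\ref{th:main} come from the following standard obstruction. We
include the proof for completeness.

\begin{lemma}\label{l:pendant}
There is a constant $\rho>0$ such that \whp{} $L_1$ contains a path $x_0x_1\dots x_r$ with
$r=\lfloor\rho d\rfloor$ such that no other edge of $G$ meets $\{x_1,\dots,x_r\}$.
\end{lemma}
\begin{proof}
Take $\rho$ small enough that~\eqref{eq:ball} holds. Reveal $G$ on the subcube where the first
coordinate is $0$. By Theorem~\ref{th:giant} and monotonicity, \whp{} we see a connected set $L'$ of
size $\Omega(n)$; by the same theorem, \whp{} $L'\subseteq L_1$. Using~\eqref{eq:ball}, greedily
choose $\lceil\sqrt n\rceil$ vertices of $L'$ at pairwise distances greater than $3\rho d$.

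Let $x_0$ be one of them. At least $(d/2)^{r-1}$ paths $x_0x_1\dots x_r$ start in direction $1$
and use no direction twice. For each, the probability that it lies in $G$ and that no other edge
of $G$ meets $\{x_1,\dots,x_r\}$ is at least $p^r(1-p)^{rd}\ge p^r\e^{-2cr}$. These events are
mutually exclusive, so one of them occurs with probability at least
$(2/d)(c\e^{-2c}/2)^r\ge n^{-1/4}$, provided $\rho$ is small enough. The trials for different
$x_0$ involve disjoint sets of unrevealed edges. So all of them fail with probability at most
$\exp(-n^{1/4})$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}(b)}
The lazy simple random walk on a connected graph $\Gamma$ stays in place with probability $1/2$
and otherwise moves to a uniformly random neighbour. Its stationary distribution is
$\pi(S)=\vol_\Gamma(S)/\vol_\Gamma(V(\Gamma))$. The mixing time $\tmix$ is the least $t$ such that,
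from every starting vertex, the law of the walk at time $t$ is within total variation distance
$1/4$ of $\pi$. The conductance of a non-empty proper subset $S$ of $V(\Gamma)$ is
\[
\Phi(S)=\frac{|\partial_\Gamma S|}{2\vol_\Gamma(S)\,(1-\pi(S))}
\ \ge\ \frac{|\partial_\Gamma S|}{2\vol_\Gamma(S)}.
\]
For $j\ge1$, let $\Phi_j$ be the minimum of $\Phi(S)$ over the $\Gamma$-connected sets $S$ with
$2^{-j-1}\le\pi(S)\le2^{-j}$, or $1$ if there is no such set. We use the theorem of Fountoulakis
and Reed in its form for lazy walks, as in~\cite{ADLZ25}.

\begin{thm}[{\cite[Theorem 1]{FR07}}]\label{th:FR}
There is an absolute constant $C_1$ such that, for every connected graph $\Gamma$ with at least one
edge, writing $\pi_{\min}=\min_v\pi(v)$,
\[
\tmix\le C_1\sum_{j=1}^{\lceil\log_2(1/\pi_{\min})\rceil}\Phi_j^{-2}.
\]
\end{thm}

Take $\Gamma=L_1$, and assume the conclusions of Theorems~\ref{th:expansion} and~\ref{th:giant} and
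of Lemmas~\ref{l:first}(c) and~\ref{l:pendant}. Then $D:=\vol(L_1)\le10cn$, so the sum in
Theorem~\ref{th:FR} has $O(d)$ terms. Let $S\subseteq L_1$ be $G$-connected with
$2^{-j-1}\le\pi(S)\le2^{-j}$.

If $|S|\ge Kd$, we use $|S|\le\vol(S)\le10c\,2^{-j}n$ and Theorem~\ref{th:expansion} to get
\[
\Phi(S)\ge\frac{\eps}{2d}\max\{1,\ j\log2-\log(10c)\}=\Omega(j/d).
\]
If $|S|<Kd$, then $2^{-j-1}D\le\vol(S)\le10cKd$. Since $|\partial S|\ge1$, we also have
$\Phi(S)\ge2^{j-1}/D$. Altogether,
\[
\sum_j\Phi_j^{-2}\le O(d)+\sum_{j\ge1}O\Big(\frac{d^2}{j^2}\Big)
+\sum_{j:\ 2^{-j}D\le20cKd}4\,(2^{-j}D)^2=O(d^2),
\]
because the last sum is geometric. Hence $\tmix=O(d^2)$.

For the lower bound, start the walk at the end $x_r$ of the path from Lemma~\ref{l:pendant} and stop
it when it reaches $x_0$. If $Y_t$ is its distance from $x_r$ along the path, then each step
increases $\EE[Y_t^2]$ by at most $1/2$. So $x_0$ has been reached by time $t$ with probability at
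most $t/(2r^2)$. At every time $t\le r^2$, the unstopped walk therefore lies in
$\{x_1,\dots,x_r\}$ with probability at least $1/2$. This set has stationary measure $o(1)$, and so
$\tmix>r^2=\Omega(d^2)$.\qed

\section{Diameter}\label{s:diameter}

\subsection{Joining two large sets}

\begin{lemma}\label{l:join}
There is a constant $\gamma>0$ such that, for all $X,Y\subseteq V$ with $|X|,|Y|\ge n^{1-\gamma}$,
the graph $Q^d_{\delta/d}$ contains a path of length at most $d$ from $X$ to $Y$ with probability at
least $1-\exp(-n^{1/4})$.
\end{lemma}
\begin{proof}
Put $q=\delta/d$. Since $s\log(2\e/(\delta s))\to0$ as $s\to0$, we can choose $\rho\in(0,1/2)$ such
that~\eqref{eq:ball} holds and
\begin{equation}\label{eq:geodesic}
r!\,(q/2)^r\ge\Big(\frac{\delta r}{2\e d}\Big)^r\ge n^{-1/4}\qquad\text{for all }1\le r\le\rho d.
\end{equation}
Set $\gamma=\rho^2/2$. By Lemma~\ref{l:close}, any two sets of size at least $n^{1-\gamma}/2$ are
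within distance $\rho d$ of each other.

Take a maximal family of pairs $(x_i,y_i)\in X\times Y$ such that $\dist(x_i,y_i)\le\rho d$ for all
$i$ and $\dist(x_i,x_j)>2\rho d$ for all $i\ne j$. It has at least $\sqrt n$ members. Otherwise,
by~\eqref{eq:ball}, at least $n^{1-\gamma}-n^{3/4}\ge n^{1-\gamma}/2$ vertices of $X$ would be at
distance more than $2\rho d$ from every $x_i$. One of them would be within distance $\rho d$ of $Y$,
contradicting maximality.

For each $i$, try to walk from $x_i$ to $y_i$ in $Q^d_q$, decreasing the Hamming distance to $y_i$ at
every step. When this distance is $\ell$, there are $\ell$ suitable edges, none of them examined
before. At least one is present with probability $1-(1-q)^\ell\ge\ell q/2$.
By~\eqref{eq:geodesic}, the attempt succeeds with probability at least $n^{-1/4}$. It takes place
inside the Hamming ball of radius $\rho d$ around $x_i$, and these balls are disjoint. So the
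attempts are independent, and all of them fail with probability at most
$(1-n^{-1/4})^{\sqrt n}\le\exp(-n^{1/4})$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}(a)}
The lower bound is given by Lemma~\ref{l:pendant}. For the upper bound, let $L_1^-$ be the largest
component of $G^-$. Since $c-\delta>1$, Theorems~\ref{th:expansion} and~\ref{th:giant} apply to $G^-$.
We assume their conclusions, and write $K^-$ and $\eps^-$ for the constants in the former. Let
$\gamma$ be as in Lemma~\ref{l:join}.

For $v\in L_1^-$, let $\Lambda_t=\Lambda_t(v)$ be the ball of radius $t$ around $v$ in the graph
metric of $G^-$. Suppose that $t\ge K^-d$ and $|\Lambda_t|<n^{1-\gamma}$. Then $\Lambda_t$ is
$G^-$-connected, has at least $K^-d$ vertices, and has volume at most
$dn^{1-\gamma}\le\vol_{G^-}(L_1^-)/2$. Moreover, $\log(\e n/|\Lambda_t|)\ge\gamma d/2$. Every edge of
$G^-$ leaving $\Lambda_t$ ends in $\Lambda_{t+1}$, so Theorem~\ref{th:expansion} gives
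\[
\vol_{G^-}(\Lambda_{t+1})\ge\vol_{G^-}(\Lambda_t)+|\partial_{G^-}\Lambda_t|
\ge(1+\eps^-\gamma/2)\vol_{G^-}(\Lambda_t).
\]
Volumes lie between $1$ and $dn$, so this can happen for only $O(d)$ values of $t$. Hence there is
$R=O(d)$ such that $|\Lambda_R(v)|\ge n^{1-\gamma}$ for all $v\in L_1^-$.

These balls are determined by $G^-$. Condition on $G^-$ and sprinkle. By Lemma~\ref{l:join} and a
union bound over at most $n^2$ pairs, \whp{} any two of the balls are joined in $G$ by a path of length
at most $d$. So any two vertices of $L_1^-$ are within distance $2R+d$ in $G$.

Finally, assume the conclusion of Lemma~\ref{l:first}(b) and let $v\in L_1$. Choose a $G$-connected
set $T\ni v$ of size $\lceil d/\delta\rceil$. Suppose that $T$ avoids $L_1^-$, and let $T'$ be the
union of the components of $G^-$ that meet $T$. Each of these has $O(d)$ vertices, so
$d/\delta\le|T'|\le d^5$. But $T'$ is $G$-connected and $\partial_HT'=\varnothing$, which contradicts
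Lemma~\ref{l:first}(b). Thus $v$ is within distance $d/\delta$ of $L_1^-$ in $G$, and the diameter of
$L_1$ is at most $2R+d+2d/\delta=O(d)$.\qed

\end{document}
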